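\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\curl}{curl}

\title[Intrinsic Lipschitz graphs and distributional solutions]{Intrinsic Lipschitz graphs and distributional solutions in Carnot groups}
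\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every Carnot group of step $2$ a continuous real valued function is locally intrinsic Lipschitz if and only if its distributional intrinsic gradient is locally bounded. No H\"older assumption is needed. The same holds in any step under an algebraic condition on the direction of the graph, and in all Carnot groups if a vertical H\"older condition is added. Without that condition the statement fails in every direction of the Engel group. One of the counterexamples is a nonzero continuous weak solution, with zero initial datum, of a Burgers equation in two space dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Intrinsic Lipschitz graphs, introduced by Franchi, Serapioni and Serra Cassano, are among the basic pieces from which rectifiable sets in a Carnot group $\G$ are built; see \cite{FMS,FS}. In codimension one they are described as follows. One writes $\G=\W\cdot\V$, where $\V=\exp(\R X)$ is a horizontal line and $\W$ is a complementary subgroup. The graph of $\phi:\Oo\subset\W\to\R$ is the set of points $a\exp(\phi(a)X)$, and it is intrinsic Lipschitz if it avoids a fixed cone around $\V$ translated to any of its points.

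Projecting the horizontal vector fields from the graph to $\W$ gives the intrinsic gradient $D^\phi\phi$, a nonlinear first order expression which in the first Heisenberg group is Burgers' operator \cite{ASCV}. It is in divergence form, so the system
\begin{equation}\label{system}
D^\phi\phi=w
\end{equation}
makes sense in distributions for every continuous $\phi$. In Euclidean spaces, a function is locally Lipschitz exactly when its distributional gradient is locally bounded. We ask whether the same is true for intrinsic Lipschitz functions and \eqref{system}.

Bigolin, Caravenna and Serra Cassano \cite{BCSC} proved that it is true in Heisenberg groups. Di Donato \cite[Theorems 7.1 and 7.2]{DD} extended the result to groups of step $2$, under the additional hypothesis that $\phi$ is locally $1/2$-H\"older continuous along the vertical components. This hypothesis is kept in \cite{DD2}. For \emph{continuous} $w$, Antonelli, Di Donato and Don \cite{ADD}, building on \cite{ADDL}, showed that in step $2$ the continuous distributional solutions of \eqref{system} parametrize regular hypersurfaces, and that this is false in the Engel group (see also \cite{Koz}). The introduction of \cite{ADD} leaves two problems open. The first is the characterization of intrinsic Lipschitz functions in step $2$, with $w$ merely bounded and no H\"older hypothesis. The second is whether, in higher step, distributional solutions with continuous datum are broad* solutions, that is, satisfy the equation along suitable characteristic curves.

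In this paper we solve both problems. Let $\g$ be the Lie algebra of $\G$, and let $\g_X$ be the subalgebra generated by $X$ and by all horizontal $Y$ such that $[X,[X,Y]]=[Y,[X,Y]]=0$. Our main result, Theorem \ref{main}, says that if $[\g,\g]\subset\g_X$, then for continuous $\phi$
\begin{equation}\label{equiv}
\phi\text{ is locally intrinsic Lipschitz}\quad\Longleftrightarrow\quad D^\phi\phi\in L^\infty_{loc}.
\end{equation}
This covers every splitting of every group of step $2$, where we also find the optimal order of the Lipschitz constant. It also covers splittings of groups of arbitrarily large step. Moreover, the theorem of \cite{DD}, with its vertical H\"older hypothesis suitably formulated, holds in \emph{all} Carnot groups (Theorem \ref{holder}).

On the other hand, \eqref{equiv} fails whenever $\G$ has an Engel quotient in which $X$ does not vanish (Theorem \ref{engel}). Hence, among groups of rank $2$ and among free groups, \eqref{equiv} holds exactly in step at most $2$. The main point is Theorem \ref{wild}: the equation
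\[
\partial_1u+\partial_2(u^2/2)+\partial_3(u^3/6)=0
\]
has a continuous weak solution which vanishes outside the slab $|z_1|<1$ and is nowhere H\"older continuous inside it. This answers the second problem of \cite{ADD} in the negative. It also shows that continuous weak solutions of scalar conservation laws in two space dimensions need not be entropy solutions. In one space dimension they always conserve entropy \cite{Daf,ABC}, while in higher dimension this property is taken as a hypothesis in \cite{ACCM}. We do not decide \eqref{equiv} for all pairs $(\G,X)$; see Remark \ref{open}.

The positive results use Dafermos' estimate along characteristics \cite{Daf}, a crossing argument as in \cite{BCSC}, and a reduction to planes as in \cite{ADD}. Theorem \ref{wild} is proved by convex integration. It adapts Gromov's idea of iterating convex hulls of connected sets \cite{Gro}, and it passes to the limit through shrinking open sets, as in \cite{Gro,MS}.

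The paper is arranged as follows.\\
\textbf{Section 2} fixes the notation and contains two lemmas on the distributional intrinsic gradient.\\
\textbf{Section 3} proves the characterization with the H\"older hypothesis in every Carnot group.\\
\textbf{Section 4} removes that hypothesis when $[\g,\g]\subset\g_X$.\\
\textbf{Section 5}, which is independent of the previous ones, constructs the solution of Burgers' equation.\\
\textbf{Section 6} gives the counterexamples in Carnot groups.

\section{Notations and preliminary results}

\subsection{Carnot groups, complementary subgroups and graphs}
We refer to \cite{BLU} for background. Let $\G$ be a Carnot group of step $\kappa$ and rank $\dim V_1\ge2$, with Lie algebra $\g=V_1\oplus\dots\oplus V_\kappa$, identity $0$ and dilations $\delta_\lambda$. Elements of $\g$ are left invariant vector fields. We put $\G'=\exp[\g,\g]$ and we fix a homogeneous norm with $\|pq\|\le\|p\|+\|q\|$ and $\|p^{-1}\|=\|p\|$.

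Fix $X\in V_1$, normalized by $\|\exp X\|=1$, and a hyperplane $H\subset V_1$ not containing $X$, endowed with a Euclidean norm. Set
\[
\V=\exp(\R X),\qquad \W=\exp(H\oplus[\g,\g]),\qquad A=\ad_X .
\]
Every homogeneous subgroup complementary to $\V$ has this form. Each $p\in\G$ is uniquely written as $a\exp(tX)$ with $a=\PP(p)\in\W$ and $t\in\R$. In the coordinates $(a,t)$ the Haar measure of $\G$ is $da\,dt$, where $da$ is the Haar measure of $\W$. Moreover $X$ acts as $\partial_t$, and $Y\in H$ acts as the left invariant vector field $e^{tA}Y$ of $\W$. We write
\[
c_t(b)=\exp(-tX)\,b\,\exp(tX),\qquad\text{so that}\qquad \|c_t(b)\|\le\|b\|+2|t| .
\]

Throughout, $\Oo\subset\W$ is open and $\phi:\Oo\to\R$ is continuous. Its graph is $\{a\exp(\phi(a)X):a\in\Oo\}$ and its subgraph is $\E=\{a\exp(tX):a\in\Oo,\ t<\phi(a)\}$.

\subsection{Intrinsic Lipschitz functions}
The function $\phi$ is \emph{intrinsic $C$-Lipschitz} on a set if, for all $a,a'$ in that set,
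\begin{equation}\label{lip}
|\phi(a')-\phi(a)|\le C\,\|c_{\phi(a)}(a^{-1}a')\| .
\end{equation}
This is the analytic form of the cone condition. Such functions are automatically continuous \cite{FS}. Locally the right hand side of \eqref{lip} is $O(|a-a'|^{1/\kappa})$, so they are locally H\"older continuous in exponential coordinates.

For $a\in\Oo$ define
\[
a\star b=a\,c_{-\phi(a)}(b),\qquad \phi_a(b)=\phi(a\star b)-\phi(a).
\]
The graph of $\phi_a$ is the left translate of the graph of $\phi$ that brings the point over $a$ to $0$. A direct computation gives
\begin{equation}\label{cocycle}
\phi_a(bg)=\phi_a(b)+\phi_{a\star b}\big(c_{\phi_a(b)}(g)\big).
\end{equation}
Let $K\subset\Oo$ be compact and let $K'\subset\Oo$ be a compact neighbourhood of $K$. Then $a\star b\in K'$ for small $\|b\|$, and $\phi_a(b)\to0$ as $b\to0$, uniformly in $a\in K$. In the proofs, ``small'' always means uniformly for $a$ in the compact set under consideration.

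\begin{defi}
Let $\K\subset\W$ be a homogeneous subgroup. We say that $\phi$ is \emph{Lipschitz along $\K$} if for every compact $K\subset\Oo$ there are $C,r>0$ such that
\[
|\phi_a(b)|\le C\|b\|\qquad\text{for all }a\in K\text{ and }b\in\K\text{ with }\|b\|\le r .
\]
We say that $\phi$ is \emph{vertically H\"older} if it is Lipschitz along $\G'$.
\end{defi}

By \eqref{lip}, $\phi$ is locally intrinsic Lipschitz if and only if it is Lipschitz along $\W$. In step $2$ the subgroup $\G'$ is central, and being vertically H\"older means $|\phi(x,y)-\phi(x,y')|\le C|y-y'|^{1/2}$ locally, where $x$ and $y$ are the horizontal and the vertical coordinates. This is the hypothesis of \cite{DD}.

\subsection{The intrinsic gradient}
For $Y\in H$, the intrinsic derivative $D^\phi_Y$ is the continuous vector field $e^{\phi A}Y$ on $\Oo$. Left invariant vector fields are divergence free, which leads to the following definition.

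\begin{defi}
For $Y\in H$ we define the distribution
\begin{equation}\label{def}
D^\phi_Y\phi=\sum_{k\ge0}(A^kY)\Big(\frac{\phi^{k+1}}{(k+1)!}\Big).
\end{equation}
Given $w\in L^\infty_{loc}(\Oo,H^*)$, we say that $\phi$ is a \emph{distributional solution} of $D^\phi\phi=w$ if $D^\phi_Y\phi=w(Y)$ for all $Y\in H$.
\end{defi}

In step $2$, \eqref{def} reads $Y\phi+[X,Y](\phi^2/2)$. This is the divergence form of the operators considered in \cite{DD,ADD}.

For $Z\in V_1$, the distribution $Z\chi_\E$ on $\Oo\cdot\V$ is supported on the graph, where $\PP$ is proper. Hence its push-forward $\PP_*(Z\chi_\E)$ is a well defined distribution on $\Oo$.

\begin{lem}\label{push}
For $Y\in H$ and $\lambda\in\R$ we have $\PP_*\big((\lambda X+Y)\chi_\E\big)=D^\phi_Y\phi-\lambda$.
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(\Oo)$. Take $\rho\in C_c^\infty(\R)$ equal to $1$ on an open interval containing $0$ and $\phi(\operatorname{spt}\zeta)$, and put $\psi(a,t)=\zeta(a)\rho(t)$. Then $\int_\E X\psi=\int\zeta\,da$, and
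\[
\int_\E Y\psi=\int\!\!\int_{-\infty}^0\rho(t)\,(e^{tA}Y)\zeta\,dt\,da+\int\sum_{k\ge0}\frac{\phi^{k+1}}{(k+1)!}(A^kY)\zeta\,da .
\]
The first term vanishes, because $(e^{tA}Y)\zeta$ has zero integral for each $t$.
\end{proof}

\begin{rem}\label{inv}
The group $\W$ is identified with $\G/\V$, and $da$ with its $\G$-invariant measure. Lemma \ref{push} therefore has two consequences.

(i) If $D^\phi\phi=w$, then $D^{\phi_a}\phi_a=w(a\star\cdot)$, since left translations preserve the fields $Z\in V_1$.

(ii) Let $\widetilde\W$ be another complement of $\V$. Write $a=j(a)\exp(\ell(a)X)$ for $a\in\W$, where $j:\W\to\widetilde\W$ is a diffeomorphism and $\ell$ is smooth. Then $\E$ is also the subgraph of the function $\tilde\phi$ given by $\tilde\phi\circ j=\phi+\ell$. If $D^\phi\phi$ is constant, so is $D^{\tilde\phi}\tilde\phi$.
\end{rem}

Thanks to continuity, the equation can be restricted to subgroups.

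\begin{lem}\label{slice}
Let $Y\in H$ and suppose that $|D^\phi_Y\phi|\le L$ in $\Oo$. Let $\K$ be a simply connected nilpotent Lie group and $\iota:\K\to\W$ a Lie group homomorphism. Suppose that $A^kY=\iota_*Z_k$ for all $k\ge 0$, where the $Z_k$ are left invariant vector fields on $\K$, almost all zero. Then $u=\phi\circ\iota$ satisfies
\[
\Big|\sum_{k\ge0}Z_k\Big(\frac{u^{k+1}}{(k+1)!}\Big)\Big|\le L\qquad\text{in the sense of distributions on }\iota^{-1}(\Oo).
\]
\end{lem}

\begin{proof}
Let $\zeta\in C^\infty_c(\iota^{-1}(\Oo))$. Let $\psi\in C_c^\infty(\W)$ be nonnegative, with integral $1$ and support close to $0$. Put
\[
\tilde\zeta(a)=\int_\K\psi\big(a\,\iota(g)^{-1}\big)\zeta(g)\,dg .
\]
Then $\tilde\zeta\in C_c^\infty(\Oo)$ and $\|\tilde\zeta\|_{L^1}\le\|\zeta\|_{L^1}$. Since the Haar measures are right invariant, $(\iota_*Z_k)\tilde\zeta=\widetilde{Z_k\zeta}$, and testing with $\tilde\zeta$ gives
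\[
\Big|\int_\W\psi(b)\int_\K\sum_{k\ge0}\frac{\phi(b\,\iota(g))^{k+1}}{(k+1)!}\,Z_k\zeta(g)\,dg\,db\Big|\le L\|\zeta\|_{L^1}.
\]
The inner integral is continuous in $b$. Letting $\psi$ concentrate at $0$ proves the claim.
\end{proof}

\section{Intrinsic Lipschitz functions and distributional solutions}

In this section $\G$, $X$ and $\W$ are arbitrary. For uniformly intrinsic differentiable maps and broad* solutions, a statement of the same kind is proved in \cite{Koz,ADDL}. Our proof cannot use characteristics, because of Corollary \ref{broad} below.

\begin{theorem}\label{holder}
Let $\G$ be any Carnot group and let $\phi:\Oo\to\R$ be continuous. The following conditions are equivalent:
\begin{enumerate}
\item $\phi$ is locally intrinsic Lipschitz;
\item $\phi$ is vertically H\"older, and it is a distributional solution of $D^\phi\phi=w$ for some $w\in L^\infty_{loc}(\Oo,H^*)$.
\end{enumerate}
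\end{theorem}

We begin with the easier half. In step $2$ it is \cite[Theorem 7.1]{DD}. The link between cones and monotonicity of the subgraph that we use is well known; compare \cite{FMS,MV}.

\begin{prop}\label{easy}
If $\phi$ is locally intrinsic Lipschitz, then $D^\phi_Y\phi\in L^\infty_{loc}(\Oo)$ for all $Y\in H$.
\end{prop}

\begin{proof}
Let $\Oo'\Subset\Oo$ be open, and let $C$ be such that $|\phi_a(b)|\le C\|b\|$ for $a\in\Oo'$ and small $b$. For $Y\in H$ write $\exp(X+Y)=b_Y\exp X$ with $b_Y\in\W$. Choose $\eps>0$ such that $C\|b_Y\|<1$ whenever $|Y|\le\eps$. For such $Y$ and small $s>0$ we have
\[
\exp(s(X+Y))=\delta_s(b_Y)\exp(sX),\qquad \phi_a(\delta_sb_Y)<s .
\]
Thus an integral curve of $X+Y$ in $\Oo'\cdot\V$ lies strictly above the graph immediately after meeting it. It follows that $\chi_\E$ is nonincreasing along these curves, and so $(X+Y)\chi_\E\le0$ in $\Oo'\cdot\V$. By Lemma \ref{push}, $D^\phi_Y\phi\le1$ in $\Oo'$. Replacing $Y$ by $-Y$ we obtain $|D^\phi_Y\phi|\le1$ in $\Oo'$ whenever $|Y|\le\eps$.
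\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
The implication $(1)\Rightarrow(2)$ follows from Proposition \ref{easy}. Assume (2). Let $K\subset\Oo$ be compact, with compact neighbourhood $K'\subset\Oo$. Take $L$ and $C_0\ge1$ such that $|w|\le L$ on $K'$, and $|\phi_{a'}(n)|\le C_0\|n\|$ for $a'\in K'$ and small $n\in\G'$.

Fix $a\in K$, a unit vector $Y\in H$ and a small $r>0$. Put
\[
u=\phi_a,\qquad h(s)=u(\exp sY),\qquad \varrho=\max\Big\{r,\ \max_{|s|\le r}|h(s)|\Big\}.
\]
Note that $\varrho\to0$ as $r\to0$, uniformly in $a$ and $Y$. The constants below do not depend on $a$, $Y$ or $r$.

\textbf{Step 1.} We compare $h$ with a vertical average of $u$. Let $|s|\le r$ and $g=\exp(sY)\exp(h(s)X)$, so that $\|g\|\le C_1\varrho$. By \eqref{cocycle}, for small $n\in\G'$,
\[
u(n\exp sY)-h(s)=\phi_{a'}(g^{-1}ng),\qquad a'=a\star\exp sY\in K' .
\]
By continuity there is $\eps\in(0,1)$ such that $\|p^{-1}np\|\le 1/(4C_0)$ whenever $\|p\|\le C_1$ and $\|n\|\le\eps$. After a dilation we get
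\begin{equation}\label{osc}
|u(n\exp sY)-h(s)|\le\varrho/4\qquad\text{for }|s|\le r,\ n\in\G',\ \|n\|\le\eps\varrho .
\end{equation}
Fix a nonnegative $\psi\in C^\infty_c(\G')$ with integral $1$, supported in $\{\|n\|\le\eps\}$. Let $\psi_\varrho$ be the multiple of $\psi\circ\delta_{1/\varrho}$ with integral $1$, and set
\[
\bar h(s)=\int_{\G'}u(n\exp sY)\,\psi_\varrho(n)\,dn .
\]
By \eqref{osc}, $|\bar h-h|\le\varrho/4$ on $[-r,r]$.

\textbf{Step 2.} We show that $\bar h$ is Lipschitz. By Remark \ref{inv}(i), Lemma \ref{slice} applies to $u$ and to the subgroup $\K=\G'\exp(\R Y)$. In the coordinates $(n,s)\mapsto n\exp sY$, the Haar measure of $\K$ is $dn\,ds$, the field $Y$ is $\partial_s$, and $Z\in[\g,\g]$ acts as the field $e^{s\ad_Y}Z$ of $\G'$. We test with $\psi_\varrho(n)\beta(s)$, where $\beta\in C_c^\infty((-r,r))$. On the support of this function $|u|\le2\varrho$, by \eqref{osc}. Hence, in the sense of distributions on $(-r,r)$,
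\[
|\bar h'|\le L+\sum_{k\ge1}\sum_{l\ge0}\frac{(2\varrho)^{k+1}\,r^l}{(k+1)!\,l!}\,\big\|(\ad_Y^lA^kY)\psi_\varrho\big\|_{L^1}.
\]
The sum is finite. Since $\ad_Y^lA^kY\in V_{k+l+1}$, the $L^1$ norm is at most a constant times $\varrho^{-(k+l+1)}$. As $r\le\varrho$, we conclude that $|\bar h'|\le C_2$.

\textbf{Step 3.} Since $h(0)=0$, the previous steps give $|h|\le\varrho/2+C_2r$ on $[-r,r]$. Therefore $\varrho\le C_3r$ with $C_3=\max\{1,2C_2\}$. This proves that $|h(s)|\le C_3|s|$ for small $s$.

Every small $b\in\W$ can be written as $b=\exp(sY)\,n$, with $Y\in H$ a unit vector, $n\in\G'$ and $|s|+\|n\|\le C_4\|b\|$. By \eqref{cocycle},
\[
|\phi_a(b)|\le|h(s)|+C_0\|c_{h(s)}(n)\|\le(1+2C_0)|h(s)|+C_0\|n\|\le C_5\|b\| .
\]
Thus $\phi$ is Lipschitz along $\W$.
\end{proof}

\section{Removing the H\"older assumption}

Recall that $\g_X$ is the subalgebra generated by $X$ and by all $Y\in V_1$ such that
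\begin{equation}\label{good}
[X,[X,Y]]=[Y,[X,Y]]=0 .
\end{equation}
If $\G$ has step at most $2$, then $\g_X=\g$ for every $X$. The following is our main result.

\begin{theorem}\label{main}
Let $\G$ be a Carnot group of step $2$ or, more generally, suppose that $[\g,\g]\subset\g_X$. Let $\phi:\Oo\to\R$ be continuous. The following conditions are equivalent:
\begin{enumerate}
\item $\phi$ is locally intrinsic Lipschitz;
\item $\phi$ is a distributional solution of $D^\phi\phi=w$ for some $w\in L^\infty_{loc}(\Oo,H^*)$.
\end{enumerate}
If moreover $\g_X=\g$ and $|w|\le L$ a.e.\ for some $L>0$, then each point of $\Oo$ has a neighbourhood on which $\phi$ is intrinsic $C(L+\sqrt L)$-Lipschitz. The constant $C$ depends only on $\G$, on the splitting and on the norms.
\end{theorem}

We need a local and quantitative form of the planar result of \cite{Daf,BCSC}. We include its proof.

\begin{lem}\label{plane}
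Let $L,r>0$ and $Q=[-2r,2r]\times[-2Lr^2,2Lr^2]$. Let $u=u(s,y)$ be continuous in a neighbourhood of $Q$ and satisfy there $|\partial_su+\partial_y(u^2/2)|\le L$ in the sense of distributions. If $u(0,0)=0$, then $|u|\le4Lr$ on $[-r,r]\times[-Lr^2,Lr^2]$.
\end{lem}

\begin{proof}
Let $\gamma$ be a characteristic, that is, $\dot\gamma(s)=u(s,\gamma(s))$, defined on $[s_1,s_2]$. The field $(u,u^2/2)$ is continuous and has bounded divergence, so the divergence theorem holds for it, by mollification. On the strip $\gamma(s)<y<\gamma(s)+\eps$ it gives
\[
\Big[\int_{\gamma(s)}^{\gamma(s)+\eps}u\,dy\Big]_{s=s_1}^{s=s_2}+\frac12\int_{s_1}^{s_2}\big(u(s,\gamma+\eps)-u(s,\gamma)\big)^2ds\le L\eps(s_2-s_1).
\]
Dropping the square, dividing by $\eps$ and letting $\eps\to0$, we find
\[
u(s_2,\gamma(s_2))-u(s_1,\gamma(s_1))\le L(s_2-s_1).
\]
On the strip $\gamma-\eps<y<\gamma$ the square has the opposite sign, which gives the corresponding lower bound. So $u$ is $L$-Lipschitz in $s$ along every characteristic.

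By Peano's theorem there is a characteristic $\gamma_0$ through the origin. It satisfies $|\dot\gamma_0(s)|\le L|s|$, so it extends to $[-2r,2r]$ and stays in $Q$. Along it $|u|\le2Lr$.

Suppose that $|u(s_1,y_1)|>4Lr$ at a point with $|s_1|\le r$ and $|y_1|\le Lr^2$. Follow a characteristic from this point, in the time direction in which it moves towards $\gamma_0$. For $|s-s_1|\le r$ we have $|u|>3Lr$ along it. Hence it is monotone and does not meet $\gamma_0$, so it is trapped between $y_1$ and $\gamma_0$. In particular it stays in $Q$ and exists for the whole time $r$. During this time it travels more than $3Lr^2$. This is impossible, because $|y_1-\gamma_0(s)|\le3Lr^2$ for all $|s|\le2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{easy} we only have to prove $(2)\Rightarrow(1)$ and the estimate.

\textbf{Step 1.} Condition \eqref{good} is not affected by adding a multiple of $X$ to $Y$. Hence we can choose unit vectors $Y_1,\dots,Y_l\in H$ satisfying \eqref{good} which, together with $X$, generate $\g_X$. Put $T_j=AY_j$, so that $AT_j=[Y_j,T_j]=0$. Let $\mathfrak w_X$ be the subalgebra generated by all the $Y_j$ and $T_j$. The derivation $A$ maps these generators into $\mathfrak w_X$, so $\R X\oplus\mathfrak w_X$ is a subalgebra, and it equals $\g_X$. Consequently the homogeneous subgroup $\W_X=\exp\mathfrak w_X$ of $\W$ contains $\G'$. It equals $\W$ if $\g_X=\g$.

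We claim that there are $N$ and $C$ such that every $b\in\W_X$ can be written as
\begin{equation}\label{factor}
b=g_1\cdots g_N,\qquad g_i=\exp(s_iY_{j_i}+y_iT_{j_i}),\qquad |s_i|+|y_i|^{1/2}\le C\|b\| .
\end{equation}
Indeed, let $P_n$ be the compact set of the products of $n$ such factors with $|s_i|,|y_i|\le n$. By Chow's theorem these sets cover $\W_X$. By Baire's theorem some $P_n$ has an interior point. Then $P_{2n}\supset P_nP_n^{-1}$ is a neighbourhood of $0$ in $\W_X$, and \eqref{factor} follows by dilation.

\textbf{Step 2.} Let $K\subset\Oo$ be compact, with compact neighbourhood $K'\subset\Oo$. Let $L>0$ be a bound for $|w|$ in a neighbourhood of $K'$. For each $j$, the map $(s,y)\mapsto\exp(sY_j+yT_j)$ is a homomorphism from $\R^2$ to $\W$. By Remark \ref{inv}(i) and Lemma \ref{slice}, for $a'\in K'$ the function
\[
u(s,y)=\phi_{a'}\big(\exp(sY_j+yT_j)\big)
\]
satisfies $|\partial_su+\partial_y(u^2/2)|\le L$ in a fixed neighbourhood of the origin. Lemma \ref{plane}, with $r=\max\{|s|,\sqrt{|y|/L}\}$, gives for small $(s,y)$
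\begin{equation}\label{oneplane}
\big|\phi_{a'}\big(\exp(sY_j+yT_j)\big)\big|\le4L|s|+4\sqrt{L|y|}.
\end{equation}

\textbf{Step 3.} Let $a\in K$, and let $b\in\W_X$ be small and factored as in \eqref{factor}. Put $t_0=0$ and $t_i=\phi_a(g_1\cdots g_i)$. All the $t_i$ are small, and all the points $a\star(g_1\cdots g_i)$ belong to $K'$. Observe that
\[
c_t\big(\exp(sY_j+yT_j)\big)=\exp\big(sY_j+(y-ts)T_j\big).
\]
Therefore \eqref{cocycle} and \eqref{oneplane} yield
\begin{align*}
|t_i-t_{i-1}|&\le4L|s_i|+4\sqrt{L|y_i|}+4\sqrt{L|s_i|\,|t_{i-1}|}\\
&\le8L|s_i|+4\sqrt{L|y_i|}+|t_{i-1}| .
\end{align*}
By induction, $|\phi_a(b)|=|t_N|\le2^{N+3}C(L+\sqrt L)\|b\|$. So $\phi$ is Lipschitz along $\W_X$. If $\g_X=\g$, this is the asserted estimate. In general it shows that $\phi$ is vertically H\"older, and Theorem \ref{holder} completes the proof.
\end{proof}

\begin{rem}
In the first Heisenberg group the equation is $\partial_s\phi+\partial_y(\phi^2/2)=w$. The functions $Ls$ and $\operatorname{sgn}(y)\sqrt{2L|y|}$ solve it with $|w|=L$. Near the origin their intrinsic Lipschitz constants are at least $cL$ and $c\sqrt L$, for some $c>0$. Hence the order $L+\sqrt L$ is optimal. The solution $\operatorname{sgn}(y)$, with $w=0$, shows that continuity cannot be omitted.
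\end{rem}

\begin{exa}
A group is of type $\star$ \cite{Mar} if $V_1$ has a basis with $[X_j,[X_j,X_i]]=0$ for all $i,j$. If $X$ is an element of such a basis, then $\g_X=\g$. The groups of unipotent upper triangular matrices are examples of arbitrarily large step.
\end{exa}

\begin{exa}\label{seven}
There is a group of step $3$ in which Theorem \ref{main} applies to \emph{every} splitting. Let $\g=\mathbb C^2\oplus\mathbb C\oplus\R$, where the nonzero brackets are
\[
[(\alpha,\beta),(\alpha',\beta')]=\alpha\beta'-\alpha'\beta\in V_2,\qquad[(\alpha,\beta),\tau]=\operatorname{Re}(\alpha\tau)\in V_3\quad(\tau\in V_2).
\]
This is the quotient of the complex Engel algebra by a real central line. Let $X=(\alpha,\beta)\ne0$. If $\alpha\neq0$, put $Y=(0,i\bar\alpha^2)$. If $\alpha=0$, put $Y=(\gamma,0)$ with $\gamma^2=i\bar\beta$. Both $Y$ and $iX$ satisfy \eqref{good}. The brackets $[X,Y]$ and $[iX,Y]$ span $V_2$. One of $X,Y$ has nonzero first coordinate, so $V_3\subset\g_X$ as well.
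\end{exa}

\section{Continuous solutions of Burgers' equation in two space dimensions}

The aim of this section is the following result.

\begin{theorem}\label{wild}
There is a bounded continuous function $u:\R^3\to\R$, $1$-periodic in $z_2$ and $z_3$, such that:
\begin{enumerate}
\item $\partial_1u+\partial_2(u^2/2)+\partial_3(u^3/6)=0$ in the sense of distributions on $\R^3$;
\item $u(z)=0$ if $|z_1|\ge1$;
\item $u$ is not H\"older continuous, with any exponent, on any nonempty open subset of $\{|z_1|<1\}$.
\end{enumerate}
\end{theorem}

Put $f(v)=(v,v^2/2,v^3/6)$. We look for a continuous divergence free field with values on the curve $f(\R)$. Any three points of this curve lie in a plane, and a divergence free field can oscillate freely within a plane. This lets us replace a mixture of two distant states by a \emph{continuous} oscillation through an intermediate one. It is here that three independent variables are needed.

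We work on $M=\R\times\T^2$, where $\T=\R/\mathbb Z$, and we put $\Omega=(-1,1)\times\T^2$ and $M_\alpha=[-\alpha,\alpha]\times\T^2$. For $U\in\R^3$ let
\[
R(U)=U_2-\tfrac12U_1^2,\qquad S(U)=U_3-U_1U_2+\tfrac13U_1^3 .
\]
Then $(U_1,R,S)$ are global coordinates on $\R^3$, and
\begin{equation}\label{defect}
U-f(U_1)=(0,\ R,\ U_1R+S).
\end{equation}
If $U=\int f\,d\nu$ for a compactly supported probability measure $\nu$, then $U_1$, $2R$ and $6S$ are the mean, the variance and the third central moment of $\nu$. Hence
\begin{equation}\label{moments}
0\le R\le\ell^2/2,\quad|S|\le\ell R/3\qquad\text{if }\operatorname{diam}\operatorname{spt}\nu\le\ell .
\end{equation}
Conversely, suppose that $R(U)>0$, and let $y_-<0<y_+$ be the roots of $y^2=3(S/R)y+2R$. Let $\nu_U$ be the probability measure on the two points $U_1+y_\pm$ with mean $U_1$. Its atoms and weights depend continuously on $U$, and the quadratic equation shows that
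\begin{equation}\label{twoatoms}
U=\int f\,d\nu_U,\qquad\operatorname{diam}\operatorname{spt}\nu_U=\big(9S^2/R^2+8R\big)^{1/2}.
\end{equation}
We shall also use the affine map $T_\sigma U=U+\sigma(0,1,U_1)$. It preserves $U_1$ and $S$, and it increases $R$ by $\sigma$.

For $\delta>0$ consider the open set
\[
\mathcal K_\delta=\{U\in\R^3:\ 0<R(U)<\delta^2,\ |S(U)|<\delta R(U)\}.
\]
Fix $R_0\in C^\infty(\R)$ with $0<R_0<1$ on $(-1,1)$ and $R_0=0$ elsewhere, and put $U^0(z)=(0,R_0(z_1),0)$. We call a smooth divergence free field $U:M\to\R^3$ \emph{$\delta$-admissible} if $U(\Omega)\subset\mathcal K_\delta$ and $U=U^0$ outside a compact subset of $\Omega$. The field $U^0$ is $1$-admissible.

\begin{prop}\label{stage}
Let $U$ be $\delta$-admissible and let $\eta>0$. There is $\Psi\in C_c^\infty(\Omega,\R^3)$ with $|\Psi|\le\eta$ such that $U'=U+\curl\Psi$ is $\delta/2$-admissible and $|U'_1-U_1|\le9\delta$.
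\end{prop}

The proposition follows from finitely many applications of the next lemma. We denote by $\Delta$ the simplex of probability vectors $(\mu_0,\dots,\mu_N)$, and by $e_0,\dots,e_N$ its vertices.

\begin{lem}\label{corr}
Let $P_0,\dots,P_N\in\mathbb Q^3$, let $0\le p$ and $p+2\le q\le N$, and let $0<\alpha<\beta<1$. Let $\mu:M_\beta\to\Delta$ be continuous, with $\mu_p\mu_q=0$ outside $M_\alpha$. For every $\eta>0$ there are a continuous $\mu':M_\beta\to\Delta$ and a smooth field $\Psi$, compactly supported in the interior of $M_\beta$, such that:
\begin{enumerate}
\item[(a)] $\mu'_p\mu'_q=0$ everywhere, $\mu'=\mu$ wherever $\mu_p\mu_q=0$, and $\mu'_i=\mu_i$ for $i\notin\{p,p+1,q\}$;
\item[(b)] $|\Psi|\le\eta$ and $\big|\curl\Psi-\sum_i(\mu'_i-\mu_i)P_i\big|\le\eta$ on $M_\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma:[0,1]\to\Delta$ be the piecewise affine path from $e_p$ to $e_{p+1}$ and then to $e_q$. Note that $\Gamma_p\Gamma_q=0$. For a large integer $n$ define a continuous function $g:[0,1]\times\T\to[0,1]$ by
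\[
g(\theta,\tau)=\min\big\{1,\max\{0,\ \theta+n(\theta-2|\tau|)\}\big\},\qquad|\tau|\le\tfrac12 .
\]
Then $g(0,\cdot)=0$ and $g(1,\cdot)=1$. Moreover $g=1$ if $2|\tau|\le\theta-1/n$, and $g=0$ if $2|\tau|\ge\theta+1/n$. Hence, uniformly in $\theta$,
\begin{equation}\label{mean}
\int_\T\Gamma(g(\theta,\tau))\,d\tau=(1-\theta)e_p+\theta e_q+O(1/n).
\end{equation}
For $z\in M_\beta$ and $\tau\in\T$ put
\[
B(z,\tau)=(\mu_p+\mu_q)\,\Gamma\Big(g\Big(\frac{\mu_q}{\mu_p+\mu_q},\tau\Big)\Big)-\mu_pe_p-\mu_qe_q ,
\]
where $\mu=\mu(z)$, and $B=0$ if $\mu_p+\mu_q=0$. The map $B$ is continuous and vanishes where $\mu_p\mu_q=0$. For every $\tau$, the vector $\mu+B(\cdot,\tau)$ belongs to $\Delta$ and satisfies (a).

Let $W=\sum_iB_iP_i$. Choose $\xi\in\mathbb Z^3\setminus\{0\}$ orthogonal to $P_p-P_{p+1}$ and $P_q-P_{p+1}$. Then $W$ is continuous, takes values in $\xi^\perp$ and vanishes for $z\notin M_\alpha$. By \eqref{mean}, its mean in $\tau$ is $O(1/n)$. We fix $n$ large, mollify $W$ and subtract the mean in $\tau$. This gives a smooth map $\widetilde W(z,\tau)\in\xi^\perp$, compactly supported in the interior of $M_\beta\times\T$, with zero mean in $\tau$ and $|\widetilde W-W|\le\eta/2$.

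For a positive integer $\lambda$ define
\[
\mu'(z)=\mu(z)+B(z,\lambda\,\xi\cdot z),\qquad\Psi(z)=-\frac1{\lambda|\xi|^2}\ \xi\times\int_0^{\lambda\xi\cdot z}\widetilde W(z,\tau)\,d\tau .
\]
Both are well defined on $M_\beta$, because $\lambda\xi\in\mathbb Z^3$ and $\widetilde W$ has zero mean. Since $-\xi\times(\xi\times\widetilde W)=|\xi|^2\widetilde W$, we have, uniformly in $z$,
\[
\Psi=O(1/\lambda),\qquad\curl\Psi(z)=\widetilde W(z,\lambda\,\xi\cdot z)+O(1/\lambda).
\]
So (b) holds for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stage}]
\textbf{Step 1.} We first reserve a margin for the errors. Choose $0<\alpha<\beta<1$ such that $U=U^0$ and $R_0<\delta^2/128$ outside $M_\alpha$. Choose a rational $\sigma\in(0,\delta^2/16]$ with $R(U)\ge2\sigma$ on $M_\beta$. The set
\[
Q=\Big\{V\in\R^3:\ |V_1|\le\max_M|U_1|+8\delta,\quad\sigma\le R(V)\le\frac{3\delta^2}{16},\quad|S(V)|\le\frac\delta6R(V)\Big\}
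\]
is a compact subset of $\mathcal K_{\delta/2}$. Fix $\eps\in(0,\delta/2)$ such that all points within distance $2\eps$ of $Q$ belong to $\mathcal K_{\delta/2}$.

\textbf{Step 2.} We represent $U$ on a finite grid. For $z\in M_\beta$ let $\nu_z$ be the measure associated by \eqref{twoatoms} with $T_{-\sigma}U(z)$. We have $R(T_{-\sigma}U)\ge R(U)/2$. So the support of $\nu_z$ has diameter at most $\sqrt{44}\,\delta<7\delta$, and at most $\delta/4$ if $z\notin M_\alpha$.

Let $v_0<\dots<v_N$ be equally spaced rational numbers, with mesh $h\le\delta/8$, such that $[v_0,v_N]$ contains all these supports. Put
\[
\mu_i(z)=\int\max\Big\{0,\,1-\frac{|v-v_i|}h\Big\}\,d\nu_z(v),\qquad P_i=T_\sigma f(v_i)\in\mathbb Q^3 .
\]
Then $\mu:M_\beta\to\Delta$ is continuous. Since $T_\sigma$ is affine, for $h$ small enough we have
\begin{equation}\label{grid}
\Big|U-\sum_i\mu_iP_i\Big|\le\eps\qquad\text{on }M_\beta .
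\end{equation}
Let $I_\mu(z)$ be the smallest interval containing $\{v_i:\mu_i(z)>0\}$. It contains $U_1(z)$. Its length is less than $8\delta$, and it is at most $\delta/2$ if $z\notin M_\alpha$.

\textbf{Step 3.} We shorten these intervals. List the pairs $(p,q)$ with $v_q-v_p>\delta/2$ in order of nonincreasing $q-p$. Apply Lemma \ref{corr} to them one after the other, each time replacing $\mu$ by $\mu'$. By (a), the intervals $I_\mu(z)$ never grow, and $\mu$ never changes outside $M_\alpha$. In particular the hypothesis of the lemma holds at each application.

We claim that, once $(p,q)$ has been treated, no $I_\mu(z)$ contains $[v_p,v_q]$. By induction this is true for the earlier pairs. So, when $(p,q)$ is treated, all the intervals have length at most $v_q-v_p$. Afterwards, an interval containing $[v_p,v_q]$ would coincide with it, which contradicts $\mu'_p\mu'_q=0$. This proves the claim.

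Let $\mu^*$ be the final map and let $\Psi$ be the sum of the fields given by the lemma. Every $I_{\mu^*}(z)$ is contained in the original interval and has length at most $\delta/2$. There are finitely many pairs, so we can choose the errors in (b) with sum at most $\min\{\eta,\eps\}$. Then $|\Psi|\le\eta$ and, by \eqref{grid}, the field $U'=U+\curl\Psi$ satisfies
\[
|U'-V|\le2\eps\quad\text{on }M_\beta,\qquad\text{where }V=T_\sigma\Big(\sum_i\mu^*_if(v_i)\Big).
\]
Both $V_1(z)$ and $U_1(z)$ lie in the original interval, so $|V_1-U_1|\le8\delta$. By \eqref{moments} with $\ell=\delta/2$, it follows that $V\in Q$. Hence $U'\in\mathcal K_{\delta/2}$ and $|U'_1-U_1|\le9\delta$ on $M_\beta$. On $\Omega\setminus M_\beta$ we have $U'=U=U^0\in\mathcal K_{\delta/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Starting from $U^0$, Proposition \ref{stage} gives $2^{-k}$-admissible fields $U^k$ with $U^{k+1}=U^k+\curl\Psi^k$. Once $U^k$ has been constructed, we put
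\[
\rho_k=\min\{R(U^k(z)):|z_1|\le1-2^{-k-1}\}\in(0,4^{-k}),\qquad r_k=\rho_k^{\,k},
\]
and we require that $|\Psi^k|\le2^{-k-1}\min_{j\le k}r_j\rho_j^2$.

The functions $U^k_1$ converge uniformly to a bounded continuous function $u$, which vanishes outside $\Omega$. By \eqref{defect}, $U^k\to f(u)$ uniformly. Therefore $f(u)$ is divergence free. Regarding $u$ as a periodic function on $\R^3$, we obtain (1) and (2).

Let $D$ be a ball of radius $r_k$ contained in $\{|z_1|\le1-2^{-k-1}\}$, and denote averages over $D$ by $\langle\cdot\rangle$. Since $\sum_{j\ge k}|\Psi^j|\le r_k\rho_k^2$, Stokes' formula gives $|\langle f(u)\rangle-\langle U^k\rangle|\le3\rho_k^2$. The function $R$ is concave, and it is Lipschitz on bounded sets. Hence, with $C$ independent of $k$ and $D$,
\[
\tfrac12\big(\langle u^2\rangle-\langle u\rangle^2\big)=R(\langle f(u)\rangle)\ge R(\langle U^k\rangle)-C\rho_k^2\ge\rho_k-C\rho_k^2 .
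\]
For large $k$ the right hand side is at least $\rho_k/2$. So the oscillation of $u$ on $D$ is at least $\sqrt{\rho_k}=r_k^{1/(2k)}$. Every nonempty open subset of $\{|z_1|<1\}$ contains such a ball for all large $k$, and $r_k\to0$. This proves (3).
\end{proof}

\begin{rem}
Regard $z_1$ as time. The quantity $\int_{\T^2}u^2\,dz_2\,dz_3$ is zero for $z_1\le-1$ and is positive at later times. Thus $u$ violates the entropy inequality for the entropy $u^2$. In particular, the conservation of entropy assumed in \cite{ACCM} does not follow from continuity, and continuous weak solutions of the Cauchy problem are not unique.
\end{rem}

\section{Carnot groups with an Engel quotient}

The Engel group $\EE$ has rank $2$ and step $3$. Its Lie algebra has a basis $E_1,\dots,E_4$ whose only nonzero brackets are $[E_1,E_2]=E_3$ and $[E_1,E_3]=E_4$. The normalization of $X$ plays no role in this section.

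\begin{theorem}\label{engel}
Suppose that there is a surjective homomorphism $\pi:\G\to\EE$, commuting with the dilations, such that $\pi_*X\ne0$. For every complement $\W$ of $\exp(\R X)$ there is a continuous distributional solution $\phi:\W\to\R$ of $D^\phi\phi=w$, with $w$ constant, which is not H\"older continuous on any neighbourhood of $0$. In particular, $\phi$ is not locally intrinsic Lipschitz.
\end{theorem}

\begin{proof}
By Remark \ref{inv}(ii) it suffices to treat one complement $\W$. For a suitable choice we shall obtain $w=0$. In the first two steps $\G=\EE$ and $X=\alpha E_1+\beta E_2$.

\textbf{Step 1.} Suppose that $\alpha\ne0$. Take $H=\R Y$ with $Y=E_2$. Then $\W$ is abelian, and $Y$, $AY$, $A^2Y$ form a basis of its Lie algebra. In the corresponding coordinates, \eqref{def} becomes
\[
D^\phi_Y\phi=\partial_1\phi+\partial_2(\phi^2/2)+\partial_3(\phi^3/6).
\]
So we can take for $\phi$ the function of Theorem \ref{wild}.

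\textbf{Step 2.} Suppose that $\alpha=0$. Here we adapt the observation of \cite{BLD} that sets with constant normal in $\EE$ can be very irregular graphs. Take $H=\R Y$ with $Y=E_1$. Then $A^2Y=0$, and $\W$ is a Heisenberg group generated by $Y$ and $AY$. Choose coordinates on $\W$ in which $Y=\partial_1$ and $AY=\partial_2+z_1\partial_3$. In the coordinates $(z,t)$ of $\EE$, the field $Y$ is $\partial_1+t(\partial_2+z_1\partial_3)$.

Let $g(t)=te^{-1/t^2}$, with $g(0)=0$. This is a smooth increasing bijection of $\R$. Put
\[
G(z,t)=z_3-\tfrac12tz_1^2-g(t).
\]
For each $z$, the function $G(z,\cdot)$ is a decreasing bijection of $\R$. Its zero $\phi(z)$ depends continuously on $z$, and the subgraph of $\phi$ is $\E=\{G>0\}$. Since $YG=0$, we have $Y\chi_\E=0$, and Lemma \ref{push} gives $D^\phi_Y\phi=0$. On the other hand, $\phi(0,0,z_3)=g^{-1}(z_3)$ is not H\"older continuous near $0$.

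\textbf{Step 3.} Let $\G$ be general. Apply Step 1 or Step 2 to $\pi_*X$. This gives a complement $\W_\EE$ in $\EE$, a vector $Y_\EE$ and a solution $u$. Put $\W=\pi^{-1}(\W_\EE)$ and $\phi=u\circ\pi|_\W$. If $Y\in H$, then $\pi_*Y=\lambda Y_\EE$ for some $\lambda\in\R$, and $\pi_*(A^kY)=\lambda\ad_{\pi_*X}^kY_\EE$ for all $k$. Hence $D^\phi_Y\phi$ is $\lambda$ times the pull-back of $D^u_{Y_\EE}u=0$ under the submersion $\pi|_\W$. In exponential coordinates $\pi|_\W$ is a linear surjection, so $\phi$ is not H\"older continuous on any neighbourhood of $0$.
\end{proof}

\begin{cor}
Let $\G$ be a Carnot group which has rank $2$ or is free, and fix any splitting $\G=\W\cdot\exp(\R X)$. The equivalence \eqref{equiv} holds for all continuous $\phi$ if and only if $\G$ has step at most $2$.
\end{cor}

\begin{proof}
In step at most $2$ we apply Theorem \ref{main}. Suppose that the step is at least $3$. If the rank is $2$, the quotient of $\g$ by the sum of $V_4\oplus\dots\oplus V_\kappa$ and a hyperplane of $V_3$ is the Engel algebra, and the projection is injective on $V_1$. If $\G$ is free, it maps onto $\EE$ with $X$ sent to $E_1$. In both cases Theorem \ref{engel} applies.
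\end{proof}

Finally we turn to the second problem of \cite{ADD}. If $\phi$ is a broad* solution of $D^\phi\phi=0$, then through every point there passes, for a short time in both directions, an integral curve of $D^\phi_Y$ along which $\phi$ is constant.

\begin{cor}\label{broad}
In the Engel group there is a continuous distributional solution of $D^\phi\phi=0$ which is not a broad* solution.
\end{cor}

\begin{proof}
Take the function $u$ of Theorem \ref{wild}, with the splitting of Step 1 above, and suppose that it is a broad* solution. Choose $z$ with $u(z)=v\ne0$. An integral curve of $D^u_Y=\partial_1+u\,\partial_2+\frac12u^2\partial_3$ along which $u=v$ is a segment with velocity $f'(v)=(1,v,v^2/2)$. Therefore the closed set $\{s\in\R:u(z+sf'(v))=v\}$ is also open, and so it is all of $\R$. This contradicts $u=0$ for $|z_1|\ge1$.
\end{proof}

\begin{rem}\label{open}
By Example \ref{seven}, the step alone does not determine whether \eqref{equiv} holds. There are pairs $(\G,X)$ to which neither Theorem \ref{main} nor Theorem \ref{engel} applies, and we do not classify them. For such pairs, Theorem \ref{holder} shows that \eqref{equiv} holds exactly when every continuous distributional solution with locally bounded datum is vertically H\"older.
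\end{rem}

\end{document}
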